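\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Esusy}{E_{\mathrm{susy}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\FP}{FP}
\numberwithin{equation}{section}

\title{\bf Flat connections and the\\ supersymmetric Casimir energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compute the supersymmetric Casimir energy of $\mathcal N=1$ gauge theories on $S^1\times M_3$, for any supersymmetric Seifert fibration $M_3$ and around any flat connection. We derive the vector multiplet contribution mode by mode, proving a rule conjectured by Martelli and Sparks. For links of hypersurface singularities we identify the coefficient of $a-c$ in their formula in terms of the Milnor number, and show that the formula needs a correction when the base of the fibration is hyperbolic. On $S^3/\Gamma$, for every finite $\Gamma\subset SU(2)$, the energy of a quiver gauge theory is a quadratic form on the ADE root lattice. We use this to minimize over flat connections, and prove that the minimum and its degeneracy are invariant under Seiberg duality of $SU(N_c)$ SQCD with arbitrary vector-like flavour holonomy.
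\end{abstract}

\tableofcontents

\section{Introduction}

Among the observables of supersymmetric field theories that can be computed exactly on curved space, one of the simplest is the supersymmetric Casimir energy \cite{ACM,LM,ACDKLM,BBK}. A four-dimensional $\mathcal N=1$ theory with an R-symmetry preserves two supercharges on $S^1_\beta\times M_3$ whenever $M_3$ has a unit Killing vector $\xi$, the Reeb vector \cite{KTZ,DFS}. For gauge group $G$ the partition function splits into sectors labelled by flat connections $\varrho:\pi_1(M_3)\to G$. Following \cite{MS}, we write $E_\varrho$ for the zero-point energy that governs the large $\beta$ behaviour of the one-loop determinant $Z_\varrho$, so that
\begin{equation}\label{def}
E_\varrho=-\lim_{\beta\to\infty}\frac{\dd}{\dd\beta}\log Z_\varrho~,\qquad \Esusy=\min_\varrho E_\varrho~.
\end{equation}

Martelli and Sparks \cite{MS} showed that the contribution of a chiral multiplet is obtained by counting twisted holomorphic functions on $\R\times M_3$. Let $M_3$ be the link of a hypersurface singularity in $\C^3$ with weights $w_i$ and degree $d$, and let the generic orbit of $\xi$ have length $2\pi$. For the trivial connection they proposed
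\begin{equation}\label{MS}
E_0=\frac{2}{27}\frac{d\,c_1^3}{w_1w_2w_3}(3c-2a)+\frac13\frac{d\,c_1}{w_1w_2w_3}(c_1^2-c_2)(a-c)~,
\end{equation}
where $c_1=\sum_iw_i-d$, $c_2=\sum_iw_i^2-d^2$, and $a,c$ are the anomaly coefficients. This rests on a conjecture, that a vector multiplet contributes minus the energy of an adjoint chiral multiplet of R-charge zero. They also asked for the geometric meaning of the second term, for a treatment of more general flat connections, and whether the minimum in (\ref{def}) can be used to test dualities.

Several special cases are understood. Partition functions on circle bundles over smooth surfaces were computed in \cite{NY,CKW}, and a large $N$ holographic formula for Seifert manifolds was found in \cite{BCMS}. The holonomy dependence is known on the lens spaces $L(p,\pm1)$ \cite{BNY,RW,MS,CGS}, and Seiberg duality of the index on $L(p,1)$ was proved in \cite{KY}. For non-Abelian $\Gamma\subset SU(2)$, Choi and Tachikawa \cite{CT}, extending work of Ju, showed that all sectors of $\mathcal N=4$ Yang--Mills theory on $S^3/\Gamma$ are degenerate. Class $\mathcal S$ theories of type $A_1$ were treated for the quaternion group in \cite{AVGJ}.

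In this paper we address all four questions. We first prove the conjectured rule for the vector multiplet, as an identity between spectra, for any unit Killing vector and any flat connection. We then obtain a closed formula, equation (\ref{main}), for $E_\varrho$ whenever the orbits of $\xi$ close. The genus of the base, the exceptional fibres, the R-charges and the flat connection are arbitrary. To our knowledge no such formula was available in this generality.

For the link of any Gorenstein surface singularity $X$ with a good $\C^*$ action, the trivial sector has
\begin{equation}\label{introG}
E_0=\frac{16}{27}\,\ell\gamma^3\,(3c-2a)+\frac43\,\gamma\,(\mu_X+1)\,(a-c)+\Delta~.
\end{equation}
Here $\ell$ is the degree of the fibration and $2\gamma$ is the Reeb charge of the holomorphic two-form. We give $\mu_X$ in terms of Dedekind sums, and for a hypersurface it is the \emph{Milnor number}. The first two terms then equal (\ref{MS}). The last term is an explicit finite sum, which vanishes if $\gamma\ge0$ and the R-charges lie in $[0,2]$. For $\gamma<0$ it is non-zero even for a free vector multiplet, so (\ref{MS}) does not hold in general.

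Finally, we carry out the minimization in (\ref{def}) for quiver gauge theories on $S^3/\Gamma$. The McKay correspondence assigns to a flat $SU(N_c)$ connection a vector $v$ in an ADE root lattice, and for SQCD we find
\begin{equation}
E_\varrho-E_0=\gamma\,|v|^2~.
\end{equation}
With a flavour holonomy, $\Esusy$ is determined by the distance from a given point to this lattice. We show that this distance, and the number of sectors realizing it, agree in Seiberg dual theories.

Section \ref{sec:bg} describes the backgrounds and counts the holomorphic modes. Section \ref{sec:E} recalls the chiral multiplet and treats the vector multiplet. The closed formula and (\ref{introG}) are derived in section \ref{sec:seifert}, and the minimization is the subject of section \ref{sec:hopf}. Section \ref{sec:disc} discusses what remains open.

\section{Supersymmetric backgrounds}\label{sec:bg}

\subsection{Background geometry}

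We use the backgrounds of \cite{MS}, with the conformal factor set to one. Thus $M_3$ is a closed, connected, oriented Riemannian three-manifold with a unit Killing vector $\xi$. Let $\eta$ be the dual one-form and $(e^1,e^2,e^3=\eta)$ a local oriented orthonormal coframe. The form $e^1+\ii e^2$ spans the transverse canonical bundle $\K$. We give $\K$ the transverse Levi-Civita connection, for which $\nabla_\xi$ is the Lie derivative.

The scalar in a chiral multiplet of R-charge $r$ is a section of
\begin{equation}
W=V\otimes\K^{r/2}~.
\end{equation}
Here $V$ is the flat unitary bundle determined by the gauge and flavour holonomies. The factor $\K^{r/2}$ is a Hermitian line bundle with connection, whose curvature is $r/2$ times that of $\K$. It is specified by the R-symmetry gauge field, and we allow any choice. For $r=0$ it is trivial and for $r=2$ it is $\K$.

Decompose the connection on $W$ as $\nabla=\eta\,\nabla_\xi+\partial_b+\bar\partial_b$, where $\partial_b$ and $\bar\partial_b$ take values in $\K$ and $\overline\K$. The curvature $F$ satisfies $\xi\lrcorner F=0$, so $\bar\partial_b$ commutes with the \emph{Reeb charge} $-\ii\nabla_\xi$. Let $h^0_\lambda(W)$ and $h^1_\lambda(W)$ be the dimensions of the kernels of $\bar\partial_b$ and of its adjoint, at Reeb charge $\lambda$, and set
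\begin{equation}
I_\lambda(W)=h^0_\lambda(W)-h^1_\lambda(W)~.
\end{equation}
Up to a constant, the adjoint of $\bar\partial_b$ is the complex conjugate of $\bar\partial_b$ acting on $\K\otimes\overline W$. This gives Serre duality,
\begin{equation}\label{serre}
h^1_\lambda(W)=h^0_{-\lambda}(\K\otimes\overline W)~,\qquad I_\lambda(W)=-I_{-\lambda}(\K\otimes\overline W)~.
\end{equation}

\subsection{Seifert fibrations}

Suppose now that all orbits of $\xi$ close. We take the generic orbit to have length $2\pi$; for length $2\pi/b$ all energies are multiplied by $b$. The quotient $\Sigma=M_3/U(1)$ is an orbifold Riemann surface of genus $g$, with cone points of orders $p_i$ and Euler characteristic
\begin{equation}\label{chi}
\chi=2-2g-\sum_i\Big(1-\frac1{p_i}\Big)~.
\end{equation}

Near a cone point of order $p$, with uniformizing coordinate $z$, the components of a section of an orbifold bundle $\mathcal F$ obey $f(\ex^{2\pi\ii/p}z)=\ex^{2\pi\ii w}f(z)$. The numbers $w\in\{0,\frac1p,\ldots,\frac{p-1}p\}$ are the local weights. The orbifold Riemann--Roch theorem \cite{Kaw,FS} states that
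\begin{equation}\label{RR}
h^0(\mathcal F)-h^1(\mathcal F)=\deg\mathcal F+(1-g)\,\mathrm{rank}\,\mathcal F-\sum w~,
\end{equation}
with the sum over all local weights at all cone points.

Functions on $M_3$ of Reeb charge $n$ are sections of $L^n$, for an orbifold line bundle $L$ with curvature $-\ii\,\dd\eta$. We write $\ell=\deg L$, and $q_i/p_i$ for the local weights of $L$, where $q_i$ is coprime to $p_i$. The Seifert invariants of $M_3$ are $g$, $\ell$ and the pairs $(p_i,q_i)$. It is convenient to define
\begin{equation}\label{saw}
f_i(j)=\Big\{\frac{q_ij}{p_i}\Big\}-\frac{p_i-1}{2p_i}~,\qquad j\in\Z~,
\end{equation}
where braces denote the fractional part. This has period $p_i$ and mean zero.

\subsection{Flat connections}\label{sec:flat}

Parallel transport around the orbits defines a unitary automorphism $U=\exp(2\pi\nabla_\xi)$ of $W$. It is covariantly constant because $\xi\lrcorner F=0$. Hence $W=\oplus_\theta W_\theta$, where $U=\ex^{2\pi\ii\theta}$ on the parallel subbundle $W_\theta$, of rank $m_\theta$. At a point of the $i$th exceptional orbit we also have $U_i=\exp(2\pi\nabla_\xi/p_i)$, with $U_i^{p_i}=U$. We write
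\begin{equation}\label{hol}
U=\ex^{2\pi\ii\Theta}~,\qquad U_i=\ex^{2\pi\ii X_i}~.
\end{equation}
We do not assume that the holonomy group of $V$ is Abelian.

The Reeb charges on $W_\theta$ lie in $\theta+\Z$. For such a $\lambda$ the operator $\nabla_\xi-\ii\lambda$ generates a circle action on $W_\theta$. The quotient is a holomorphic orbifold bundle $\mathcal F_\lambda$ over $\Sigma$, whose sections are the sections of $W$ of charge $\lambda$. The connection $\nabla-\ii\lambda\eta$ descends to $\mathcal F_\lambda$, and its curvature gives
\begin{equation}\label{deg}
\deg\mathcal F_\lambda=m_\theta\Big(\lambda\ell-\frac r2\chi\Big)~.
\end{equation}

To find the local weights, take a disc transverse to the $i$th exceptional orbit. The flow for time $2\pi/p_i$ acts on it as $z\mapsto\ex^{2\pi\ii q_i'/p_i}z$, for some $q_i'$ coprime to $p_i$. In an equivariant trivialization over the disc, a section of charge $\lambda$ obeys
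\begin{equation}
U_i\,f(\ex^{2\pi\ii q_i'/p_i}z)=\ex^{2\pi\ii\lambda/p_i}f(z)~.
\end{equation}
Applied to $L$, this shows that $q_iq_i'\equiv1$ mod $p_i$. On an eigenvector of $X_i$ with eigenvalue $x$ we have $\lambda=p_ix+j$ with $j\in\Z$, and iterating the relation $q_i$ times gives the local weight $\{q_ij/p_i\}$. Substituting into (\ref{RR}) and using (\ref{chi}), we obtain
\begin{equation}\label{index}
I_\lambda(W)=m_\theta\Big(\lambda\ell+\frac{1-r}{2}\chi\Big)-\sum_i\sum_x f_i(\lambda-p_ix)~,\qquad\lambda\in\theta+\Z~.
\end{equation}
The inner sum runs over the $m_\theta$ eigenvalues of $X_i$ on $W_\theta$. Orbifold line bundles were used in a similar way for three-dimensional one-loop determinants in \cite{CKW3}.

\section{Supersymmetric Casimir energy}\label{sec:E}

\subsection{Definition and the chiral multiplet}

A mode of real frequency $\omega\neq0$ contributes $(2\sinh\beta\omega/2)^{\mp1}$ to $Z_\varrho$, with the upper sign for a boson. Its contribution to (\ref{def}) is $\pm|\omega|/2$. Zero-frequency modes carry no zero-point energy. With the supersymmetric heat kernel regularization of \cite{ACDKLM,MS} we therefore have
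\begin{equation}\label{zp}
E_\varrho=\FP\ \frac12\sum_{\text{modes}}(-1)^F\,|\omega|\,\ex^{-t|\omega|}~,
\end{equation}
where $\FP$ is the constant term in the expansion about $t=0$. This is the quantity computed in this paper. Other schemes are discussed in \cite{CDK,PP}.

For the chiral multiplet we use the result of \cite{CS} and \cite[section 3.4]{MS}. All modes cancel in pairs, except for bosons in the kernel of $\bar\partial_b$ on $W$ and fermions in the kernel of its adjoint. The frequency of an unpaired mode is its Reeb charge. The chiral multiplet thus contributes
\begin{equation}\label{EW}
E(W)=\FP\ \frac12\sum_\lambda I_\lambda(W)\,|\lambda|\,\ex^{-t|\lambda|}~.
\end{equation}
The index-character of \cite{MS} computes this sum when the unpaired bosons have $\lambda\ge0$ and the unpaired fermions have $\lambda\le0$. We shall see that this condition can fail, so the absolute values must be kept.

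\subsection{The gaugino Hamiltonian}

In the rest of this section the orbits of $\xi$ need not close. Let $V=\ad$ be the complexified adjoint bundle, and let $\dd$, $\dv$ and $\curl=*\dd$ be twisted by its flat connection. In Coulomb gauge, the frequencies of the gauge field are the eigenvalues of $\curl$ on the space $\mathcal C$ of divergence-free $V$-valued one-forms. Each complex dimension of an eigenspace gives one real oscillator.

The gaugino is a Weyl fermion coupled to the conformal supergravity gauge field, with respect to which the supersymmetry parameter $\zeta$ is a conformal Killing spinor \cite{KTZ,CKMTZ,ACM}. We now determine this coupling. Denote Clifford multiplication on $M_3$ by $\sigma$, with $\sigma^j\sigma^k=\delta^{jk}+\ii\epsilon^{jkl}\sigma^l$. The spin$^c$ spinor $\zeta$ is time-independent, has unit norm, and obeys $\sigma(\xi)\zeta=\zeta$.

Since $\xi$ is a unit Killing vector, $\nabla_Y\xi=2m\,\xi\times Y$ for a real function $m$. Differentiating $\sigma(\xi)\zeta=\zeta$, the part of $\nabla_Y\zeta$ orthogonal to $\zeta$ is
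\begin{equation}
\tfrac12\sigma(\nabla_Y\xi)\zeta=\ii m\,\sigma\big(Y-\eta(Y)\xi\big)\zeta~.
\end{equation}
The part along $\zeta$ is imaginary, and is adjusted by the $U(1)$ connection. In Lorentzian time $x^0$ the conformal Killing spinor equation reads $\nabla_0\zeta=\varepsilon$, $\nabla_j\zeta=\sigma_j\varepsilon$. It therefore holds for exactly one real connection, namely the one with
\begin{equation}\label{KS}
\nabla_j\zeta=\ii m\,\sigma_j\zeta~,\qquad\nabla_0=\partial_0+\ii m~.
\end{equation}
The Weyl equation $(\nabla_0+\sigma^j\nabla_j)\psi=0$ becomes $\ii\partial_0\psi=D\psi$, where
\begin{equation}
D=-\ii\sigma^j\nabla_j+m~.
\end{equation}
This is an elliptic self-adjoint operator on the space $\mathcal S$ of $V$-valued spinors. We denote the eigenspaces of $\curl$ and $D$ by $\mathcal C_\omega\subset\mathcal C$ and $\mathcal S_\omega\subset\mathcal S$. Both are finite-dimensional.

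\subsection{Unpaired modes of the vector multiplet}

We pair the modes by Clifford multiplication on $\zeta$, as in three-dimensional localization \cite{HHL,AMRS}. In a frame where $\zeta=(1,0)^T$, this map and its pointwise adjoint are
\begin{equation}
Tf=\sigma(f)\zeta=\begin{pmatrix}f_3\\ f_1+\ii f_2\end{pmatrix}~,\qquad T^\dagger\psi=\psi_1\,\eta+\psi_2\,(e^1-\ii e^2)~.
\end{equation}
Using (\ref{KS}) and $\sigma^j\sigma(f)\sigma_j=-\sigma(f)$, we find for any one-form $f$ and spinor $\psi$
\begin{equation}\label{inter}
DTf=T\curl f-\ii(\dv f)\,\zeta~,\qquad T^\dagger D\psi=\curl T^\dagger\psi-\ii\,\dd\psi_1~.
\end{equation}
The second identity is the adjoint of the first. Let $\Pi$ be the orthogonal projection onto $\mathcal C$, whose kernel consists of the exact forms. By (\ref{inter}), $T$ maps $\mathcal C_\omega$ to $\mathcal S_\omega$, and its adjoint $\Pi T^\dagger$ maps $\mathcal S_\omega$ to $\mathcal C_\omega$. Hence
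\begin{equation}\label{diff}
\dim\mathcal C_\omega-\dim\mathcal S_\omega=\dim\ker T|_{\mathcal C_\omega}-\dim\ker\Pi T^\dagger|_{\mathcal S_\omega}~.
\end{equation}

Consider the unpaired bosons. The equation $Tf=0$ says that $f$ is a section of $\K\otimes V$. For such a form $*f=\ii\eta\wedge f$ and $\dd\eta\wedge f=0$. So $\dv f=0$ is equivalent to $\eta\wedge\dd f=0$, that is, to $\bar\partial_bf=0$. In that case $\dd f=\eta\wedge\nabla_\xi f$, and
\begin{equation}
\curl f=-\ii\nabla_\xi f~.
\end{equation}
The first term on the right of (\ref{diff}) is therefore $h^0_\omega(\K\otimes V)$.

For the fermions, note that $T^\dagger$ is an isomorphism onto the one-forms with no component along $\K$. Thus $\Pi T^\dagger\psi=0$ if and only if $T^\dagger\psi=\dd\varphi$ for a section $\varphi$ of $V$ with $\partial_b\varphi=0$. Then $\psi_1=\nabla_\xi\varphi$, and since $\dd^2=0$ the second identity in (\ref{inter}) gives
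\begin{equation}
T^\dagger D\psi=\dd(-\ii\nabla_\xi\varphi)~.
\end{equation}
The section $\varphi$ is unique up to parallel sections, which have charge zero. For $\omega\ne0$ the second term in (\ref{diff}) therefore counts the solutions of $\partial_b\varphi=0$ of charge $\omega$. By complex conjugation and (\ref{serre}), this number is $h^0_{-\omega}(\overline V)=h^1_\omega(\K\otimes V)$.

We have proved that
\begin{equation}
\dim\mathcal C_\omega-\dim\mathcal S_\omega=I_\omega(\K\otimes\ad)\qquad\text{for all }\omega\neq0~.
\end{equation}
The vector multiplet thus has the same net spectrum as an adjoint chiral multiplet with $r=2$. From (\ref{zp}) and (\ref{serre}),
\begin{equation}\label{vec}
E^{\mathrm{vector}}_\varrho=E(\K\otimes\ad)=-E(\ad)~.
\end{equation}
The last expression is the rule conjectured in \cite{MS}. It was known from localization on Hopf surfaces and circle bundles \cite{ACM,NY,CKW}. The derivation above holds for every background of section \ref{sec:bg} and every flat connection.

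\section{Seifert manifolds}\label{sec:seifert}

\subsection{The closed formula}

Let $B_n$ be the Bernoulli polynomials and $\bar B_n(y)=B_n(\{y\})$. Expanding $\ex^{-ty}/(1-\ex^{-t})$ gives $\FP\sum_{j\ge0}(y+j)^n\ex^{-t(y+j)}=-B_{n+1}(y)/(n+1)$. Together with $B_n(1-y)=(-1)^nB_n(y)$ this implies
\begin{equation}\label{bern}
\FP\sum_{\lambda\in y+\Z}|\lambda|\,\ex^{-t|\lambda|}=-\bar B_2(y)~,\qquad
\FP\sum_{\lambda\in y+\Z}\lambda|\lambda|\,\ex^{-t|\lambda|}=-\frac23\bar B_3(y)~.
\end{equation}
These constant terms are unchanged by rescaling $t$.

We now insert (\ref{index}) into (\ref{EW}). The first term is summed directly by (\ref{bern}). In the second we write $\lambda=p_i(x+j/p_i+n)$, with $0\le j<p_i$ and $n\in\Z$, and sum over $n$. The result is
\begin{equation}\label{main}
\boxed{\ E(W)=\tr\Big[-\frac\ell3\,\bar B_3(\Theta)+\frac{(r-1)\chi}{4}\,\bar B_2(\Theta)\Big]+\sum_i\tr\mathcal D_i(X_i)\ }
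\end{equation}
where $\mathcal D_i$ is the generalized Dedekind sum
\begin{equation}
\mathcal D_i(x)=\frac{p_i}2\sum_{j=0}^{p_i-1}f_i(j)\,\bar B_2\Big(x+\frac j{p_i}\Big)~.
\end{equation}
For a gauge theory with chiral multiplets labelled by $A$, the full energy in the sector $\varrho$ is then
\begin{equation}\label{total}
E_\varrho=\sum_AE(V_A\otimes\K^{r_A/2})-E(\ad)~.
\end{equation}

The flat connection enters only through the eigenvalues of its holonomies around the generic and exceptional orbits. This determines the role of continuous families of flat connections when $\ell\neq0$. Apply (\ref{deg}) to a flat bundle $V$, with $r=0$. By (\ref{RR}) the number $m_\theta\,\theta\,\ell\prod_ip_i$ is an integer. For fixed rank this leaves finitely many values of $\theta$ mod $1$, and so finitely many eigenvalues of each $U_i$. The eigenvalues vary continuously with $\varrho$. Hence \emph{for $\ell\ne0$ the energy $E_\varrho$ is constant on each connected component of the moduli space of flat connections}, and the minimum in (\ref{def}) is over a finite set.

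\subsection{Examples}\label{sec:ex}

Consider first the degree $p$ circle bundle over $S^2$, with fibres of length $2\pi/p$. A chiral multiplet with holonomy label $Y\in\{0,\ldots,p-1\}$ has $\theta=(Y+r)/p$. For $0\le r\le1$, equation (\ref{main}) gives $E_Y=p\,[-\frac p3B_3(\theta)+\frac{r-1}2B_2(\theta)]$. When $p=1$ this is the round sphere result $\frac16(r-1)^3-\frac1{12}(r-1)$. In general
\begin{equation}
E_Y-E_{Y=0}=\frac{Y(p-Y)(2Y-p+3)}{6p}+\frac{Y(p-2-Y)}{2p}\,r~,
\end{equation}
which agrees with the zero-point energy on $L(p,-1)$ found in \cite{CGS}, at equal fugacities.

Next take a vector multiplet in the trivial sector, on any Seifert manifold. In $\mathcal D_i(0)$ the symmetry $j\to p_i-j$ allows us to replace $\{q_ij/p_i\}$ by $\frac12$ for $j\ne0$. Using $\sum_{j=0}^{p-1}B_2(j/p)=1/(6p)$ we find $\mathcal D_i(0)=(1-p_i^2)/(24p_i)$, and so
\begin{equation}\label{maxwell}
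E^{\mathrm{vector}}_0=\frac{\dim G}{24}\Big[2-2g+\sum_i(p_i-1)\Big]~.
\end{equation}
For the Poincar\'e sphere, with $g=0$ and $p_i=2,3,5$, this is $\frac38\dim G$, in agreement with (\ref{MS}).

On the other hand, the link of $Z_1^4+Z_2^4+Z_3^4=0$ has $g=3$ and no exceptional fibres. For a free Maxwell multiplet, which has $a=\frac3{16}$ and $c=\frac18$, equation (\ref{maxwell}) gives $-\frac16$, whereas (\ref{MS}) gives $-\frac76$. We now explain this difference.

\subsection{Gorenstein singularities}

Suppose that $\ell>0$, so that $M_3$ is the link of the normal singularity $X$ with coordinate ring $\oplus_{n\ge0}H^0(\Sigma,L^n)$ \cite{Pin}. Set $d_n=h^0(L^n)$, which vanishes for $n<0$. We assume that $X$ is Gorenstein, meaning that $\K$ has a nowhere zero section $\Omega$ with $\bar\partial_b\Omega=0$ and definite Reeb charge $2\gamma\in\Z$. By (\ref{deg}),
\begin{equation}
\gamma=\frac{\chi}{2\ell}~.
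\end{equation}
As in \cite{MS}, we define $\K^{r/2}$ for real $r$ by multiplying the connection form of $\K$, in the frame $\Omega/|\Omega|$, by $r/2$. Then $|\Omega|^{r/2}$ is a nowhere zero holomorphic section of charge $r\gamma$. In the trivial sector there are consequently $d_n$ unpaired bosons of charge $n+r\gamma$, and by (\ref{serre}) there are $d_n$ unpaired fermions of charge $-n-(2-r)\gamma$.

We need the expansion of the index-character $P(t)=\sum_nd_n\ex^{-tn}$. This is familiar in singularity theory (see for example \cite{NN}), and follows quickly from (\ref{serre}) and (\ref{index}), which give
\begin{equation}
d_n=\ell n+\frac\chi2-\sum_if_i(n)+d_{-2\gamma-n}~.
\end{equation}
The sum of the last term over $n\ge0$ is the geometric genus $p_g=\sum_{n\le-2\gamma}d_n$ \cite{Pin}. Since $f_i$ has mean zero,
\begin{equation}
\lim_{t\to0}\sum_{n\ge0}f_i(n)\ex^{-tn}=-\sum_{j=0}^{p_i-1}\frac j{p_i}f_i(j)=-s(q_i,p_i)-\frac{p_i-1}{4p_i}~,
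\end{equation}
where $s(q,p)=\sum_{j=1}^{p-1}\bar B_1(j/p)\bar B_1(qj/p)$ is the Dedekind sum. Hence
\begin{equation}
P(t)=\frac\ell{t^2}+\frac\chi{2t}+p_g-\frac\ell{12}+\frac{1-g}2+\sum_is(q_i,p_i)+O(t)~.
\end{equation}
Equivalently,
\begin{equation}\label{Pexp}
\ex^{-\gamma t}P(t)=\frac\ell{t^2}+\frac{\mu_X+1-2\ell\gamma^2}{12}+O(t)~,
\end{equation}
where we have defined
\begin{equation}\label{mu}
\mu_X=12p_g+5-6g-\ell-\frac{\chi^2}\ell+12\sum_is(q_i,p_i)~.
\end{equation}

In (\ref{EW}) we write $|y|=y+2(-y)_+$, where $y_+=\max(y,0)$, for $y=n+r\gamma$ and $y=n+(2-r)\gamma$. Only finitely many of these $y$ are negative, so we may use the regulator $\ex^{-ty}$. With $u=(r-1)\gamma$, the terms linear in $y$ give the coefficient of $t$ in $\sinh(ut)\,\ex^{-\gamma t}P(t)$. Therefore
\begin{equation}\label{chiralG}
E(\K^{r/2})=\frac{\ell u^3}6+\frac{(\mu_X+1-2\ell\gamma^2)\,u}{12}+\Delta(r)~,
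\end{equation}
where
\begin{equation}\label{Delta}
\Delta(r)=\sum_{n\ge0}d_n\Big[\big(-n-r\gamma\big)_+-\big(-n-(2-r)\gamma\big)_+\Big]~.
\end{equation}
By (\ref{vec}) the vector multiplet is the case $r=2$. We sum over all multiplets, using $\Tr R=16(a-c)$ and $\Tr R^3-\Tr R=\frac{32}9(3c-2a)$, with traces over the fermions. This gives
\begin{align}\label{Gor}
E_0&=\frac{16}{27}\,\ell\gamma^3(3c-2a)+\frac43\,\gamma\,(\mu_X+1)(a-c)+\Delta~,\\
\Delta&=\dim G\ \Delta(2)+\sum_A\mathrm{rank}\,V_A\ \Delta(r_A)~.\nonumber
\end{align}

Now let $X$ be an isolated hypersurface singularity, with $\gcd(w_1,w_2,w_3)=1$. Then $2\gamma=c_1$ and
\begin{equation}
\ex^{-\gamma t}P(t)=\frac{\sinh(dt/2)}{4\prod_i\sinh(w_it/2)}=\frac d{w_1w_2w_3}\Big(\frac1{t^2}-\frac{c_2}{24}+O(t^2)\Big)~.
\end{equation}
Comparison with (\ref{Pexp}) gives $\ell=d/(w_1w_2w_3)$ and $\mu_X+1=\frac12\ell(c_1^2-c_2)$, so the first two terms of (\ref{Gor}) are exactly (\ref{MS}). Since $\frac12(c_1^2-c_2)=d^2-d\sum_iw_i+\sum_{i<j}w_iw_j$, we also have
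\begin{equation}
\mu_X=\prod_{i=1}^3\Big(\frac d{w_i}-1\Big)~.
\end{equation}
This is the Milnor--Orlik formula for the Milnor number \cite{MO}. \emph{The coefficient of $a-c$ is thus $\frac43\gamma$ times the Euler characteristic $\mu_X+1$ of the Milnor fibre.} In this case (\ref{mu}) is a form of Laufer's relation between the Milnor number and $p_g$ \cite{Lau}.

If $\gamma\ge0$ and all $r_A\in[0,2]$, every term in (\ref{Delta}) vanishes, and we have proved (\ref{MS}). If $\gamma<0$, which means that $\Sigma$ is hyperbolic, then $\Delta(2)\ge2|\gamma|$ because $d_0=1$. So for every such hypersurface (\ref{MS}) fails for the Maxwell multiplet. For the quartic $\Delta(2)=1$, which is the difference found in section \ref{sec:ex}. The correction need not be subleading at large $N$. For $\mathcal N=4$ Yang--Mills theory on the link of $Z_1^6+Z_2^6+Z_3^6=0$ we have $\Delta(2)=15$ and $\Delta(\frac23)=-4$, so $\Delta=3\dim G$.

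\section{Secondary Hopf surfaces and dualities}\label{sec:hopf}

\subsection{Holonomy dependence}

We now take $M_3=S^3/\Gamma$, where $\Gamma\subset SU(2)$ is finite and non-trivial, with defining representation $\mathbf 2$. The Reeb vector is the Hopf vector, under which both coordinates of $\C^2$ have charge $\gamma>0$. Throughout this section all R-charges lie in $[0,2]$. We identify a flat bundle $V$ with a representation of $\Gamma$, and denote its character by $\tr_V$.

The holomorphic sections of $V$ of charge $n\gamma$ are the equivariant polynomial maps $\C^2\to V$ of degree $n$. As in \cite{MS,CT} we count them by projection. Their number $d_n(V)$ satisfies
\begin{equation}\label{molien}
\sum_nd_n(V)\,\ex^{-t(n+r)}=\frac{\ex^{-t(r-1)}}{|\Gamma|}\sum_{h\in\Gamma}\frac{\tr_Vh}{2\cosh t-\tr_{\mathbf 2}h}~.
\end{equation}
The sum over $\Gamma$ is even in $t$ and invariant under $V\to\overline V$. The fermions, obtained from $(V,r)\to(\overline V,2-r)$ with an overall minus sign, therefore contribute the same energy as the bosons. So $E(V\otimes\K^{r/2})$ is $\gamma$ times the coefficient of $-t$ in (\ref{molien}). The term $h=1$ depends only on $\dim V$. Subtracting the energy $E_0$ for trivial gauge and flavour holonomy, we obtain for any gauge theory
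\begin{equation}\label{dE}
E_\varrho-E_0=\gamma\Big[\sum_A(1-r_A)\,\delta(V_A)-\delta(\ad)\Big]~,\qquad
\delta(V)=\frac1{|\Gamma|}\sum_{h\ne1}\frac{\dim V-\tr_Vh}{2-\tr_{\mathbf 2}h}~.
\end{equation}
Up to normalization, $\delta(V)=\delta(\overline V)$ is the Atiyah--Patodi--Singer rho invariant of the Dirac operator \cite{APS}.

As a check, take $V=\mathbf 2$ and $r=0$ on the Poincar\'e sphere, where $\gamma=\frac12$. Then $\gamma\,\delta(\mathbf 2)=\frac{119}{240}$. In (\ref{main}) we have $q_i=1$, $\theta=\frac12$ and $x=\pm1/(2p_i)$, and the same energy difference comes out as $\frac\chi8+\frac14\sum_i(1-\frac1{p_i})=\frac1{240}+\frac{59}{120}$.

The trivial connection need not be the minimum, as was also observed in \cite{AVGJ}. Consider the $SU(2)$ theory with one chiral multiplet of spin $\frac32$ and $r=\frac35$ \cite{ISS}, and let $\varrho$ be the inclusion of any non-Abelian $\Gamma$. Writing $\tau=\tr_{\mathbf 2}h$, the summands of $\delta(\mathbf 3)$ and $\delta(\mathbf 4)$ are $\tau+2$ and $\tau^2+2\tau+2$. Thus $\delta(\mathbf 3)=2-4/|\Gamma|$ and $\delta(\mathbf 4)=3-10/|\Gamma|$, giving $E_\varrho-E_0=-\frac45\gamma$.

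\subsection{Rewriting on the root lattice}

Let $R_0,\ldots,R_k$ be the irreducible representations of $\Gamma$, with $R_0$ trivial. The McKay correspondence \cite{McK} states that
\begin{equation}\label{mckay}
(2-\tr_{\mathbf 2})\tr_{R_i}=\sum_{j=0}^kC_{ij}\tr_{R_j}~,
\end{equation}
where $C_{ij}$ is an affine ADE Cartan matrix. Let $\alpha_i$ and $\varpi_i$, $i=1,\ldots,k$, be the simple roots and fundamental weights, with $|\alpha_i|^2=2$, and let $\Q$ be the root lattice. The highest root is $\vartheta=\sum_{i\ge1}(\dim R_i)\,\alpha_i$. To $V=\oplus_{i\ge0}n_iR_i$ we assign the weight
\begin{equation}
v(V)=\sum_{i\ge1}n_i\varpi_i~.
\end{equation}
For example $v(\mathbf 2)=\vartheta$. If $\dim V=N$, the multiplicities are recovered as
\begin{equation}\label{walls}
n_0(v)=N-(v,\vartheta)~,\qquad n_i(v)=(v,\alpha_i)~.
\end{equation}
Representations of dimension $N$ thus correspond to the weights in the alcove $\mathfrak A_N=\{v:n_i(v)\ge0,\ i=0,\ldots,k\}$, as in \cite{Nak}.

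Moreover $\det V$ is trivial exactly when $v(V)\in\Q$. Indeed $\varpi_i\mapsto\det R_i$ maps the weight lattice onto $\mathrm{Hom}(\Gamma,U(1))$. It sends $\alpha_i=2v(R_i)-v(\mathbf 2\otimes R_i)$ to $1$. The index of $\Q$ is the number of affine nodes with label $\dim R_i=1$, which is the order of $\mathrm{Hom}(\Gamma,U(1))$, so the kernel is $\Q$. Flat $SU(N)$ connections are therefore labelled by $\Q\cap\mathfrak A_N$.

The relation between $\delta$ and the inverse Cartan matrix is known from the geometry of ALE spaces \cite{KN}. We derive it in the form we need. Put $\phi_V=\tr_V-\dim V$, and on class functions vanishing at the identity define
\begin{equation}
\langle\phi,\phi'\rangle=\frac1{|\Gamma|}\sum_{h\neq1}\frac{\phi(h)\overline{\phi'(h)}}{2-\tr_{\mathbf 2}h}~.
\end{equation}
Since $\sum_jC_{ij}\dim R_j=0$ and $\phi_{R_0}=0$, the right side of (\ref{mckay}) equals $\sum_{j\ge1}C_{ij}\phi_{R_j}$. Orthogonality of characters then gives $\sum_{j\ge1}C_{ij}\langle\phi_{R_j},\phi_{R_l}\rangle=\delta_{il}$ for $i,l\ge1$. So $\langle\phi_{R_j},\phi_{R_l}\rangle$ is the inverse of the finite Cartan matrix, and $\langle\phi_V,\phi_{V'}\rangle=(v(V),v(V'))$. For $V,V'$ of dimensions $N,N'$ we have $\phi_{V\otimes\overline{V'}}=N'\phi_V+N\overline{\phi_{V'}}+\phi_V\overline{\phi_{V'}}$, and hence
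\begin{equation}\label{key}
\delta(V\otimes\overline{V'})=N'\,\delta(V)+N\,\delta(V')-\big(v(V),v(V')\big)~.
\end{equation}

\subsection{Quiver gauge theories}

Consider a quiver with a group $SU(N_I)$ at each node $I$, either gauged or a flavour symmetry. Each arrow $A$, from $s(A)$ to $t(A)$, is a bifundamental chiral multiplet of R-charge $r_A$. Loops are adjoint fields, and singlets do not affect (\ref{dE}). Define
\begin{equation}
k_I=\sum_{s(A)=I}(1-r_A)N_{t(A)}+\sum_{t(A)=I}(1-r_A)N_{s(A)}~.
\end{equation}
The R-symmetry is non-anomalous when $k_I=2N_I$ at every gauge node, which we assume.

Let $V_I$ be the holonomy at the node $I$, and $v_I=v(V_I)$. We substitute (\ref{key}) into (\ref{dE}). At a gauge node the coefficient of $\delta(V_I)$ is $k_I-2N_I=0$, so the rho invariants of the gauge holonomies cancel. What remains is
\begin{equation}\label{quiver}
\frac{E_\varrho-E_0}\gamma=\sum_{I\ \mathrm{gauge}}|v_I|^2-\sum_A(1-r_A)\,(v_{s(A)},v_{t(A)})+\sum_{I\ \mathrm{flavour}}k_I\,\delta(V_I)~.
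\end{equation}
For SQCD with trivial flavour holonomy this is $|v|^2$. For instance, the three flat $SU(2)$ connections on the Poincar\'e sphere have $E_\varrho-E_0=0$, $2\gamma$ and $4\gamma$.

In the rest of this subsection the flavour holonomies are trivial. Using $k_I=2N_I$ once more, (\ref{quiver}) becomes
\begin{equation}\label{squares}
E_\varrho-E_0=\frac\gamma2\sum_A(1-r_A)\,N_{s(A)}N_{t(A)}\,\Big|\frac{v_{s(A)}}{N_{s(A)}}-\frac{v_{t(A)}}{N_{t(A)}}\Big|^2~.
\end{equation}
It follows that \emph{if every arrow between distinct nodes has $r_A\le1$, then $\Esusy=E_0$ for every $\Gamma$}. Its value is (\ref{Gor}) with $\Delta=0$ and $\mu_X=k$.

We can also list the minima, when in addition the arrows with $r_A<1$ connect the quiver. Then (\ref{squares}) vanishes if and only if $v_I/N_I$ is independent of $I$. If there is a flavour node, this forces $v_I=0$, and the trivial connection is the only minimum. If there is none, let $N=\gcd(N_I)$. The ratios $n_i(v_I)/N_I$ are independent of $I$, so they lie in $\frac1N\Z$. Hence $V_I=V^{\oplus N_I/N}$ for a single representation $V$ of dimension $N$. The integers $N_I/N$ have no common factor, so all $\det V_I$ are trivial exactly when $\det V$ is. The minima are therefore in bijection with
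\begin{equation}
\mathrm{Hom}(\Gamma,SU(N))/\text{conjugation}~.
\end{equation}
For one node with three loops this is the degeneracy of $\mathcal N=4$ Yang--Mills theory found in \cite{CT}. The same degeneracy thus occurs in a large class of $\mathcal N=1$ theories, including the conifold theory \cite{KW}.

When some $r_A>1$ there is still a sharp criterion. Define
\begin{equation}
\mathcal M(y)=\sum_{I\ \mathrm{gauge}}y_I^2-\sum_A(1-r_A)\,y_{s(A)}y_{t(A)}~,
\end{equation}
with $y_I=0$ at flavour nodes. Applying Gram--Schmidt to the simple roots gives an orthonormal basis $u_j$ of non-negative combinations of simple roots, because inverse Cartan matrices have non-negative entries. So $y^{(j)}_I=(v_I,u_j)\ge0$, and $E_\varrho-E_0=\gamma\sum_j\mathcal M(y^{(j)})$. If $\mathcal M\ge0$ on vectors with non-negative entries, then $\Esusy=E_0$ for every $\Gamma$.

Otherwise $\mathcal M(y)<0$ for some non-negative integer vector $y$. Multiplying all $N_I$ by a common integer changes neither $\mathcal M$ nor the anomaly conditions. Once $N_I\ge2y_I$ we may take $V_I=\mathbf 2^{\oplus y_I}\oplus R_0^{\oplus(N_I-2y_I)}$, which has $E_\varrho-E_0=2\gamma\mathcal M(y)$. In this case $\Esusy<E_0$ at large rank, for every $\Gamma$.

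\subsection{Seiberg duality}

Let $N_f>N_c\ge2$ and $\nu=N_c/N_f$. The electric theory is $SU(N_c)$ SQCD, with quarks of R-charge $1-\nu$. The magnetic theory has gauge group $SU(N_f-N_c)$, quarks of R-charge $\nu$ and mesons of R-charge $2-2\nu$ \cite{Sei}. The anomalies $a$ and $c$ agree, and so by (\ref{Gor}) the energies $E_0$ agree.

Turn on an arbitrary holonomy $V_F:\Gamma\to SU(N_f)$ for the vector-like flavour group, and set $x=v(V_F)\in\Q\cap\mathfrak A_{N_f}$. Each theory is a quiver with one gauge node and one flavour node, the mesons forming a loop at the latter. Since $(1-\nu)^2+2\nu-1=\nu^2$, both have $k_F=2\nu^2N_f$. Completing the square in (\ref{quiver}) and using (\ref{key}) gives
\begin{equation}\label{elmag}
\begin{aligned}
E^{\mathrm{el}}_v&=E_0+\gamma\nu^2\,\delta(V_F\otimes\overline{V_F})+\gamma\,|v-\nu x|^2~,&&v\in\Q\cap\mathfrak A_{N_c}~,\\
E^{\mathrm{mag}}_{\tilde v}&=E_0+\gamma\nu^2\,\delta(V_F\otimes\overline{V_F})+\gamma\,|\tilde v-(1-\nu)x|^2~,&&\tilde v\in\Q\cap\mathfrak A_{N_f-N_c}~.
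\end{aligned}
\end{equation}
The two theories in general have different numbers of sectors. In each we must find the points of $\Q\cap\mathfrak A_N$ closest to a given point $z\in\mathfrak A_N$.

We first show that the restriction to the alcove does not change the minimum. Put $\alpha_0=-\vartheta$. The reflections $s_iv=v-n_i(v)\alpha_i$ in the walls (\ref{walls}) preserve $\Q$, and
\begin{equation}\label{refl}
|s_iv-z|^2-|v-z|^2=2\,n_i(v)\,n_i(z)~.
\end{equation}
Let $\mathcal N(z)$ be the set of points of the whole lattice $\Q$ nearest to $z$, and let $J=\{i:n_i(z)=0\}$. This is a proper subset of the affine nodes. The $s_i$ with $i\in J$ therefore generate a finite reflection group $\mathcal W_J$, which fixes $z$ and acts on $\mathcal N(z)$. By (\ref{refl}), every $v\in\mathcal N(z)$ has $n_i(v)\ge0$ for $i\notin J$. Each orbit of $\mathcal W_J$ contains exactly one point with $n_i\ge0$ for all $i\in J$, since a closed chamber is a fundamental domain \cite[section 1.12]{Hum}. So each orbit in $\mathcal N(z)$ meets $\mathfrak A_N$ exactly once. The minimum distance is thus $\mathrm{dist}(z,\Q)$, and the minimizing sectors correspond to $\mathcal N(z)/\mathcal W_J$.

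We apply this to $z=\nu x$ with $N=N_c$, and to $\tilde z=(1-\nu)x$ with $N=N_f-N_c$, marking magnetic quantities by a tilde. Let $n^F_i$ be the multiplicity of $R_i$ in $V_F$. Then $n_i(z)=\nu n_i^F$ and $\tilde n_i(\tilde z)=(1-\nu)n_i^F$, so $J$ is the same in the two theories. The map
\begin{equation}
v\ \longmapsto\ \tilde v=x-v
\end{equation}
is a bijection of $\Q$ with $|\tilde v-\tilde z|=|v-z|$, and so takes $\mathcal N(z)$ onto $\mathcal N(\tilde z)$. For $i\in J$ we have $\tilde n_i(\tilde v)=n_i^F-n_i(v)=-n_i(v)$, which gives $x-s_iv=\tilde s_i\tilde v$. The map therefore also identifies the orbits.

We conclude that for every $\Gamma$, $N_c$, $N_f$ and $V_F$,
\begin{equation}\label{dual}
\Esusy^{\mathrm{el}}=\Esusy^{\mathrm{mag}}=E_0+\gamma\nu^2\,\delta(V_F\otimes\overline{V_F})+\gamma\,\mathrm{dist}(\nu x,\Q)^2~,
\end{equation}
and \emph{the flat connections attaining the minimum in the two theories are in bijection}. For cyclic $\Gamma$ the full indices are known to agree \cite{KY}. We are not aware of an earlier test of this duality for groups of type $D$ or $E$.

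The minimization is essential. Take $V_F=\mathbf 2\oplus R_0^{\oplus(N_f-2)}$, so that $x=\vartheta$, and $N_f>2N_c$. For trivial gauge holonomy the last terms in (\ref{elmag}) are $2\gamma\nu^2$ and $2\gamma(1-\nu)^2$, which differ. The trivial electric sector is matched instead by the magnetic sector $\tilde v=\vartheta$, whose holonomy group is all of $\Gamma$.

\section{Discussion}\label{sec:disc}

Equations (\ref{main}) and (\ref{total}) give the zero-point energy of an $\mathcal N=1$ gauge theory around any flat connection on a Seifert manifold, with the vector multiplet included. They prove the formula (\ref{MS}) for $c_1\ge0$ and R-charges in $[0,2]$, and give its correction otherwise. On $S^3/\Gamma$ we have performed the minimization over flat connections for quiver theories, and shown that the result respects Seiberg duality of SQCD.

Some questions remain. The closed formula assumes that the Reeb orbits close, although (\ref{vec}) does not. For hyperbolic $\Sigma$ and $\ell\ne0$ the minimization is a finite problem, but we have not solved it in closed form. There the term $\Delta$ can be of order $N^2$ and is not a function of $a$ and $c$ alone, and we do not know its counterpart in the holographic computation of \cite{BCMS}.

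We have also followed \cite{MS} in defining $\Esusy$ as the least zero-point energy, without projecting onto gauge-invariant states. The restriction to vector-like holonomy in (\ref{dual}) is then needed. If the left and right flavour holonomies have weights $2\vartheta$ and $0$, the same calculation from (\ref{quiver}) gives minima that differ by $2\gamma|2\nu-1|$. We expect that the vacuum of the lowest sector then carries gauge charge, and that imposing the Gauss law restores the agreement. This would follow from equality of the full indices on $S^3/\Gamma$, which for non-Abelian $\Gamma$ is to our knowledge open.

\end{document}
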